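\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bal}{\widehat\delta_{z_0}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A short proof of the convergence\\ of optimal prediction measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset\C$ be the compact set enclosed by a Jordan curve $\Gamma$, let $z_0\notin K$, and let $\nu_n$ be a probability measure on $K$ whose Bergman function of degree $n$ at $z_0$ is as small as possible. For $\Gamma$ of class $C(2,\alpha)$, Charpentier, Levenberg and Wielonsky proved that $\nu_n$ converges weak-* to the balayage of $\delta_{z_0}$ onto $\Gamma$. We give a short, self-contained proof, valid for $C^2$ curves. The moments of a limit measure are read off from the trial polynomials $F_n+tF_{n-k}$, where the $F_n$ are the Faber polynomials. The one estimate needed for $F_n$ is derived from the Schwarz lemma by reflection across $\Gamma$. Neither Szeg\H{o}'s theorem nor the differentiability of conformal maps up to the boundary is used.
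\end{abstract}

\noindent Keywords: optimal prediction measure, Bergman kernel, Faber polynomials, harmonic measure

\medskip
\noindent MSC Classification Numbers: 30C40, 30E10

\section{Introduction}

Let $K\subset\C$ be an infinite compact set and let $z_0$ be a point of $\Omega$, the unbounded component of its complement. Write $\MM(K)$ for the set of probability measures on $K$ and $\PP_n$ for the space of polynomials of degree at most $n$. The Christoffel function of $\nu\in\MM(K)$ at $z_0$ is
\begin{equation}\label{chris}
\lambda_n(\nu,z_0):=\min\Big\{\int_K|p|^2\,d\nu:\ p\in\PP_n,\ p(z_0)=1\Big\}.
\end{equation}
Its reciprocal is the Bergman function $B_n(\nu,z_0)=\sum_{k=0}^n|q_k^\nu(z_0)|^2$, built from the orthonormal polynomials $q_k^\nu$ of $\nu$ and understood to be $+\infty$ if $\nu$ is carried by at most $n$ points. An {\bf optimal prediction measure} (OPM) of order $n$ is a measure $\nu_n\in\MM(K)$ at which $B_n(\cdot,z_0)$ is smallest, that is,
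\begin{equation}\label{opm}
\lambda_n(\nu_n,z_0)\geq\lambda_n(\nu,z_0),\qquad \nu\in\MM(K).
\end{equation}
Such measures exist, since \eqref{chris} is an infimum of weak-* continuous functions of $\nu$.

Bos, Levenberg and Ortega-Cerd\`a \cite{BLOC} studied these measures in connection with polynomial regression. Explicit examples, for which see also \cite{Bos}, led them to conjecture that $\nu_n$ converges to the balayage $\bal$ of the point mass at $z_0$ onto $K$. For sets bounded by a curve of class $C(2,\alpha)$, this is the main theorem of Charpentier, Levenberg and Wielonsky \cite[Theorem 1.1]{CLW}. Our purpose is to give a simpler proof of their result, in the following form.

\begin{theorem}\label{main}
Let $K$ be the compact set bounded by a Jordan curve $\Gamma$ of class $C^2$, for instance of class $C(2,\alpha)$, and let $z_0\in\Omega$. If $\nu_n$ is any OPM of order $n$ for $K$ and $z_0$, $n=1,2,\ldots$, then $\nu_n\to\bal$ weak-*.
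\end{theorem}

\noindent As usual, a curve is of class $C^k$ if it has a $k$ times continuously differentiable parametrization with nonvanishing derivative. It is of class $C(k,\alpha)$, $0<\alpha<1$, if in addition the $k$-th derivative is H\"older continuous of order $\alpha$.

We know of two earlier proofs. The one in \cite{CLW} transfers the limit of the normalized Christoffel functions to the unit circle, maximizes it there by means of Szeg\H{o}'s theorem and Jensen's inequality, and interchanges two limits using an approximate monotonicity and Dini's theorem. Buchecker, Eichinger and Zinchenko \cite{BEZ} develop this strategy for $C(1,\alpha)$ curves and with weights. They combine a Szeg\H{o} theorem on $K$, a semicontinuity property for varying measures, and an extremal property of harmonic measure. Both proofs quote Szeg\H{o}'s theorem on the circle. Both also quote Suetin's estimates for Faber polynomials \cite{Su}, which depend on the smoothness of the conformal map up to the boundary.

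Theorem \ref{main} is covered by \cite{BEZ}, so only the proof is claimed as new. It differs from the earlier ones in two ways. First, the limiting extremal problem is never introduced: testing $\nu_n$ on a combination of two Faber polynomials gives a quadratic inequality which determines both the support and the moments of any limit measure. Second, the required property of Faber polynomials is proved directly from the Schwarz lemma.

The tools themselves have a history. Combinations $\sum a_jF_{n-j}$ of Faber polynomials serve as trial polynomials in \cite[Section 2]{BEZ}, where the method is attributed to Geronimus. The passage from the quadratic inequality to the moments is the usual orthogonality argument for a least squares problem. Extending an analytic function by reflection, and correcting the extension by an area integral of its $\dbar$-derivative, is a technique from the work of Ahlfors \cite{Ah}, Belyi \cite{Be} and Dyn'kin \cite{Dy}; see \cite{St} for the use of quasiconformal methods with Bergman polynomials.

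Section \ref{prelim} lists the textbook facts we use and gives a lower bound valid for every Jordan curve. Section \ref{faber} treats the Faber polynomials. Section \ref{proof} contains the proof of Theorem \ref{main} and some complements, including the case of $C(1,\alpha)$ curves.

\section{Preliminaries for a general Jordan curve}\label{prelim}

From now on $K=G\cup\Gamma$, where $G$ is the interior domain of the Jordan curve $\Gamma$. We write $\D$ for the open unit disk, $\T$ for the unit circle, $dA$ for area measure, $\partial=\partial/\partial z$ and $\dbar=\partial/\partial\overline z$. We shall use the following classical facts.

\begin{enumerate}
\item (Riemann, Carath\'eodory.) There is a conformal map $\Phi$ of $\Omega$ onto $\C\setminus\overline\D$ with a simple pole at $\infty$. It extends continuously to $\overline\Omega$ and maps $\Gamma$ homeomorphically onto $\T$. We put $w_0:=\Phi(z_0)$.

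\item The balayage $\bal\in\MM(\Gamma)$ is the harmonic measure of $\Omega\cup\{\infty\}$ at $z_0$. Thus, if $f$ is holomorphic in $\Omega\cup\{\infty\}$ and continuous up to $\Gamma$,
\begin{equation}\label{mean}
\int_\Gamma f\,d\bal=f(z_0).
\end{equation}

\item (Schwarz--Pick.) If $f$ maps the disk of center $a$ and radius $r$ holomorphically into $\D$, then
\begin{equation}\label{pick}
r|f'(a)|\leq 1-|f(a)|^2\leq 2(1-|f(a)|).
\end{equation}

\item If $g$ is bounded, measurable and compactly supported, its Cauchy transform
$$
u(z)=\frac1\pi\int\frac{g(\zeta)}{z-\zeta}\,dA(\zeta)
$$
is continuous on $\C$, tends to $0$ at $\infty$, and satisfies $\dbar u=g$ as a distribution.

\item (Weyl, Morera.) If $F$ is continuous on $\C$, and $\dbar F=0$ as a distribution off a $C^1$ Jordan curve, then $F$ is entire.
\end{enumerate}

The optimality of $\nu_n$ enters only through the next lemma, which compares it with $\bal$. The lower bound for $\lambda_n(\bal,z_0)$ is well known; cf.\ \cite[Theorem 1.2]{BEZ}.

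\begin{lemma}\label{lower}
If $\nu_n$ is an OPM of order $n$, then
\begin{equation}\label{key}
\Big|\frac{p(z_0)}{w_0^{n}}\Big|^2\leq\int_K|p|^2\,d\nu_n,\qquad p\in\PP_n.
\end{equation}
\end{lemma}

\begin{proof}
For $p\in\PP_n$, apply \eqref{mean} to $p/\Phi^n$. As $|\Phi|=1$ on $\Gamma$, the Cauchy--Schwarz inequality gives
$$
\Big|\frac{p(z_0)}{w_0^{n}}\Big|^2=\Big|\int_\Gamma\frac{p}{\Phi^n}\,d\bal\Big|^2\leq\int_\Gamma|p|^2\,d\bal .
$$
Hence $\lambda_n(\bal,z_0)\geq|w_0|^{-2n}$. By \eqref{opm}, $\lambda_n(\nu_n,z_0)\geq|w_0|^{-2n}$, which is \eqref{key}.
\end{proof}

\section{Faber polynomials when $K$ is bounded by a $C^2$ curve}\label{faber}

Assume now that $\Gamma$ is of class $C^2$. We extend $\Phi$ into $G$ by imitating the Schwarz reflection principle. The extension need not be holomorphic, but its high powers turn out to be uniformly close to polynomials.

\begin{lemma}\label{ext}
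The map $\Phi$ has a continuous extension to $\C$ which is $C^1$ in $G$ and satisfies, for some constant $C$,
\begin{equation}\label{dbar}
|\Phi|<1\quad\text{and}\quad|\dbar\Phi|\leq C(1-|\Phi|)\qquad\text{in }G.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(s)$ be the counterclockwise arclength parametrization of $\Gamma$. Then $\gamma''=i\kappa\gamma'$, where the curvature $\kappa$ is real and continuous. For small $\eta>0$, the normal coordinates
$$
z=\gamma(s)+iy\gamma'(s),\qquad |y|<\eta,
$$
are $C^1$ coordinates on the $\eta$-neighborhood of $\Gamma$, with $|y|=\dist(z,\Gamma)$ and $y>0$ in $G$. We also take $\eta\|\kappa\|_\infty\leq1/2$. Let
$$
z^*:=\gamma(s)-iy\gamma'(s)
$$
be the mirror image of $z$. Since $z_s=(1-\kappa y)\gamma'$ and $z_y=i\gamma'$, the chain rule gives $2\gamma'\,\partial h=h_s/(1-\kappa y)-ih_y$ for every $C^1$ function $h$. For $h=z^*$ we have $h_s=(1+\kappa y)\gamma'$ and $h_y=-i\gamma'$, so that
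\begin{equation}\label{refl}
|\partial z^*|=\Big|\frac{\kappa y}{1-\kappa y}\Big|\leq2\|\kappa\|_\infty|y|.
\end{equation}

Put $f:=1/\Phi$ on $\overline\Omega$. Choose a smooth function $\chi$ with $0\leq\chi\leq1$, equal to $1$ for $y\leq\eta/3$ and to $0$ for $y\geq2\eta/3$. Define
$$
\Phi(z):=\chi(y)\,\overline{f(z^*)}\quad\text{for }0<y<\eta,\qquad \Phi:=0\quad\text{elsewhere in }G.
$$
On $\Gamma$ we have $z^*=z$ and $\overline f=\Phi$, so the extended function is continuous on $\C$. In $G$ it is $C^1$ and of modulus less than $1$.

Let $0<y<\eta/3$. The disk of center $z^*$ and radius $y$ lies in $\Omega$, where $|f|<1$. By \eqref{refl} and \eqref{pick},
$$
|\dbar\Phi(z)|=|f'(z^*)|\,|\partial z^*|\leq2\|\kappa\|_\infty\,y|f'(z^*)|\leq4\|\kappa\|_\infty(1-|\Phi(z)|).
$$
The remaining part of $G$ is compact, so the continuous function $|\dbar\Phi|/(1-|\Phi|)$ is bounded there as well.
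\end{proof}

In what follows, $\Phi$ denotes this extension.

\begin{proposition}\label{approx}
There are polynomials $F_n\in\PP_n$ such that $F_n-\Phi^n\to0$ uniformly on $\C$.
\end{proposition}

\begin{proof}
For $n\geq1$, let $g_n:=\dbar(\Phi^n)$ in $G$ and $g_n:=0$ elsewhere. By \eqref{dbar},
$$
|g_n|\leq Cn|\Phi|^{n-1}(1-|\Phi|)\qquad\text{in }G.
$$
For $0\leq x<1$, the quantity $nx^{n-1}(1-x)$ is at most $1-x^n\leq1$ and tends to $0$. Hence $\|g_n\|_{L^3(G)}\to0$ by dominated convergence. By H\"older's inequality, the Cauchy transform $u_n$ of $g_n$ satisfies
$$
|u_n(z)|\leq\frac1\pi\,\|g_n\|_{L^3(G)}\Big(\int_G\frac{dA(\zeta)}{|z-\zeta|^{3/2}}\Big)^{2/3}.
$$
The last integral is at most $4\pi+A(G)$ for every $z$, so $u_n\to0$ uniformly on $\C$.

The function $F_n:=\Phi^n-u_n$ is continuous on $\C$, and $\dbar F_n=0$ off $\Gamma$. It is therefore entire. Being $\OO(|z|^n)$ at infinity, it belongs to $\PP_n$.
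\end{proof}

Since $u_n(\infty)=0$, the polynomial $F_n$ is the polynomial part of $\Phi^n$ at infinity, that is, the $n$-th Faber polynomial of $K$.

\section{Optimal prediction measures when $K$ is bounded by a $C^2$ curve}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $\MM(K)$ is weak-* compact and metrizable, it is enough to show that the limit $\nu$ of any convergent subsequence of $\{\nu_n\}$ equals $\bal$.

Fix $k\geq1$ and $t\in\C$. For $n>k$, let $p_n:=F_n+tF_{n-k}\in\PP_n$. By Proposition \ref{approx},
$$
p_n=\Phi^{n-k}(\Phi^k+t)+o(1)\qquad\text{uniformly on }\C.
$$
Thus $p_n(z_0)/w_0^n\to1+tw_0^{-k}$. Also $|p_n|\leq|\Phi^k+t|+o(1)$ uniformly on $K$, because $|\Phi|\leq1$ there. Inserting $p_n$ in \eqref{key} and passing to the limit along the subsequence, we obtain
\begin{equation}\label{quad}
|1+tw_0^{-k}|^2\leq\int_K|\Phi^k+t|^2\,d\nu,\qquad k\geq1,\quad t\in\C.
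\end{equation}

For $t=0$ this reads $1\leq\int_K|\Phi|^{2k}\,d\nu$. Since $|\Phi|<1$ in $G$ and $|\Phi|=1$ on $\Gamma$, the measure $\nu$ is carried by $\Gamma$. There $|\Phi^k+t|=|1+t\Phi^{-k}|$, and expanding the squares in \eqref{quad} yields
$$
2\Re(t\,d_k)\leq|t|^2,\qquad\text{where}\quad d_k:=w_0^{-k}-\int_\Gamma\Phi^{-k}\,d\nu .
$$
The choice $t=\overline{d_k}$ forces $d_k=0$. In view of \eqref{mean}, this means that
$$
\int_\Gamma\Phi^{-k}\,d\nu=\int_\Gamma\Phi^{-k}\,d\bal
$$
for all $k\geq1$. The identity is trivial for $k=0$, and follows for $k<0$ by complex conjugation. Because $\Phi:\Gamma\to\T$ is a homeomorphism, the functions $\Phi^k$, $k\in\Z$, span a dense subspace of $C(\Gamma)$ by the Weierstrass theorem. Hence $\nu=\bal$.
\end{proof}

We close with three complements, none of which is needed for Theorem \ref{main}.

\begin{enumerate}
\item The asymptotic value of the minimum, found in \cite[Section 5]{CLW}, follows at once. By Lemma \ref{lower} and Proposition \ref{approx},
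$$
1\leq|w_0|^{2n}\lambda_n(\nu_n,z_0)\leq\frac{|w_0|^{2n}}{|F_n(z_0)|^2}\max_K|F_n|^2\longrightarrow1,
$$
so $B_n(\nu_n,z_0)/|\Phi(z_0)|^{2n}\to1$.

\item A factor $1+o(1)$ in \eqref{key} does not affect \eqref{quad}. Thus every sequence $\mu_n\in\MM(K)$ with $B_n(\mu_n,z_0)/B_n(\nu_n,z_0)\to1$ also converges to $\bal$.

\item The method also recovers the unweighted convergence theorem of \cite{BEZ} for $\Gamma$ of class $C(1,\alpha)$. In Lemma \ref{ext}, replace the normal coordinates by
$$
z=Z(s,y):=\gamma(s)+i\big(\gamma(s+y)-\gamma(s)\big),\qquad z^*:=Z(s,-y).
$$
Here $Z_s=\gamma'(s)+\OO(|y|^\alpha)$ and $Z_y=i\gamma'(s)+\OO(|y|^\alpha)$. For small $\eta$, the map $Z$ is therefore a bi-Lipschitz $C^1$ diffeomorphism of $\{|y|<\eta\}$ onto a neighborhood of $\Gamma$, with $y>0$ in $G$, and $\rho:=\dist(\cdot,\Gamma)$ is comparable to $|y|$. The differential of $z\mapsto z^*$ differs by $\OO(|y|^\alpha)$ from the antilinear map $v\mapsto\gamma'(s)^2\overline v$, so $\partial z^*=\OO(|y|^\alpha)$. Applying \eqref{pick} in a disk of radius comparable to $y$, we find $|\dbar\Phi|\leq C\rho^{\alpha-1}(1-|\Phi|)$ in $G$. Consequently $\rho^{1-\alpha}g_n\to0$ in $L^q(G)$ for every $q<\infty$.

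By H\"older's inequality, we again have $u_n\to0$ uniformly, provided that for some $r>1$ the functions $\zeta\mapsto\rho(\zeta)^{\alpha-1}|z-\zeta|^{-1}$, $z\in\C$, are bounded in $L^r(G)$. Take $1<r<2/(2-\alpha)$. Each of the two factors is separately bounded in $L^r(G)$, so we need only consider $z=Z(s_0,y_0)$ and $\zeta=Z(s,y)$ both near $\Gamma$. Integration of the $r$-th power in $s$ leaves at most a constant times
$$
\int_0^\eta y^{-(1-\alpha)r}\,|y-y_0|^{-(r-1)}\,dy,
$$
which is bounded in $y_0$ because $(1-\alpha)r+(r-1)<1$. Finally, the same H\"older estimate shows that $u_n$ is the uniform limit, as $\varepsilon\to0$, of the Cauchy transforms of the bounded functions $g_n\mathbf 1_{\{\rho>\varepsilon\}}$. So $u_n$ retains the properties in fact 4 of Section \ref{prelim}, and the rest of the proof is unchanged.
\end{enumerate}

\begin{remark}
The argument needs the interior domain $G$ in which to extend $\Phi$. On an arc, $\Phi$ has two different boundary values and admits no continuous extension, and we make no claim in that case. For recent work on analytic arcs which uses OPM's to study Chebyshev polynomials, see \cite{BERW}.
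\end{remark}

\end{document}
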